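# Binary Bell polynomials and the Cauchy problem for a variable-coefficient KdV equation with a Riccati spectral law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan used binary Bell polynomials to obtain a Bäcklund transformation, a Lax pair and conservation laws for a variable-coefficient KdV equation whose spectral parameter obeys a linear law. We treat the family with the general Riccati law $\lambda_t=8h_4\lambda^2+2h_3\lambda+h_5$, and for $h_4>0$ we solve its Cauchy problem. An initial datum in $H^{-1}_{\rm loc}(\mathbb R)$, with no condition of decay or growth, gives a solution if and only if its Schrödinger operator is semibounded. The solution is unique and depends continuously on the datum. For positive times it is bounded and analytic in $x$, and it is a limit of $N$-soliton solutions generated by the Bäcklund transformation. Its lifespan is exactly that of the solution of the Riccati equation which starts at the edge of the spectrum.

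## 1. Introduction

KdV equations with variable coefficients describe long waves in changing media. Their integrable cases have been studied by inverse scattering, Darboux transformations and Hirota's method. A particularly economical tool is the calculus of binary Bell polynomials [2, 3]. Fan [1] applied it to the nonisospectral equation of Chan and Li [4],
$$u_t+h_1(u_{3x}+6uu_x)+4h_2u_x-h_3(2u+xu_x)=0,\qquad h_j=h_j(t).\tag{1.1}$$
He obtained a bilinear Bäcklund transformation, a Lax pair with $\lambda_t=2h_3\lambda$ and infinitely many conservation laws. He also treated a second KdV equation and two KP equations; see [5] for a continuation.

This result has two limitations. The spectral law is linear, and (1.1) is a point transform of the KdV equation wherever $h_1\ne0$ (see [6] for such reductions). Moreover, the integrability is algebraic: it does not say which data give a solution, whether that solution is unique, or how long it lives.

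We consider the larger family
$$\begin{aligned}&u_t+h_1(u_{3x}+6uu_x)+4h_2u_x-h_3(2u+xu_x)\\&\qquad=h_4\big[x(u_{3x}+6uu_x)+4u_{2x}+8u^2+2wu_x\big]+h_5,\qquad w_x=u,\end{aligned}\tag{1.2}$$
with arbitrary real $h_j\in C^\infty[0,\infty)$. The bracket is the master symmetry of KdV [9]. Flows of this kind and their Lax pairs go back to Calogero and Degasperis, who studied the spectral transform and conservation laws for decaying potentials [7, 8]. Their action on finite-gap potentials is discussed in [10], and soliton solutions are given in [11].

To our knowledge no well-posedness theorem is available for $h_4\neq0$. The dispersion coefficient $h_4x-h_1$ is unbounded and changes sign, the equation is nonlocal, and the local conserved densities of KdV acquire sources.

Our main result, Theorem 6, solves the Cauchy problem for $h_4>0$. It gives a necessary and sufficient condition on the datum, uniqueness, continuous dependence, the exact lifespan and a sharp pointwise bound. For example, it applies to $u_0=-e^{x^2}$, to a Dirac mass and to every bounded measurable function. The corresponding theorems for KdV itself require decay, as in the $H^{-1}(\mathbb R)$ theory [18], or smoothness together with restrictions on growth, as in [17]. Theorem 6 makes no assertion for $h_4\equiv0$, and we do not discuss the KP equations.

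The existence proof follows Marchenko's idea of passing to the limit in multisoliton solutions [12], using Lundina's bounds [13]. The new point is that the Riccati law brings all backgrounds into one bounded interval at any positive time. Continuity at $t=0$ comes from a weighted estimate for the Miura variable, in the spirit of [21, 22]. Green and Weyl functions were used to prove uniqueness for KdV in [19, 20]. Here we show that the Weyl functions at one point obey a parabolic system after an inverse Laplace transform.

Section 2 collects the tools. Section 3 extends Fan's constructions to (1.2). Section 4 treats the Cauchy problem.

## 2. Binary Bell polynomials and Schrödinger operators

### 2.1. Binary Bell polynomials

We need
$$\mathcal Y_x=v_x,\quad \mathcal Y_t=v_t,\quad \mathcal Y_{2x}=z_{2x}+v_x^2,\quad \mathcal Y_{3x}=v_{3x}+3v_xz_{2x}+v_x^3 .$$
For $v=\ln(F/G)$ and $z=\ln(FG)$ they equal $(FG)^{-1}$ times the corresponding Hirota derivatives of $F\cdot G$ [2].

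### 2.2. Semibounded operators and Weyl functions

All potentials are real. For $u\in H^{-1}_{\rm loc}(\mathbb R)$ put
$$\Lambda(u)=\sup\Big\{\langle u,\phi^2\rangle-\int\phi_x^2:\ \phi\in C_c^\infty(\mathbb R;\mathbb R),\ \|\phi\|_{L^2}=1\Big\}.$$
When finite, this is the top of the spectrum of $\partial_x^2+u$. It is lower semicontinuous under convergence of distributions. By [23], the following are equivalent:

- $\Lambda(u)\le\lambda$;
- the equation $\psi_{2x}+u\psi=\lambda\psi$ has a positive solution;
- $u=\lambda-\eta_x-\eta^2$ for some $\eta\in L^2_{\rm loc}$.

The map $\eta\mapsto-\eta_x-\eta^2$ is continuous from $L^2_{\rm loc}$ to $H^{-1}_{\rm loc}$. We need a converse.

**Lemma 1.** *If $u_n=-\eta_{n,x}-\eta_n^2\to u$ in $H^{-1}_{\rm loc}$, then a subsequence of $\eta_n$ converges in $L^2_{\rm loc}$.*

*Proof.* Choose primitives $\sigma_n$ of $u_n$ that converge in $L^2_{\rm loc}$. The function $\zeta_n=\eta_n+\sigma_n$ is nonincreasing, and
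$$\zeta_{n,x}=-(\zeta_n-\sigma_n)^2\le-\tfrac12\zeta_n^2+\sigma_n^2 .$$
If $\zeta_n(x_1)=-B<0$, integration of $(1/\zeta_n)_x$ gives
$$0>1/\zeta_n(x_1+1)\ge-B^{-1}+\tfrac12-B^{-2}\|\sigma_n\|^2_{L^2(x_1,x_1+1)} .$$
This bounds $B$. Integration to the left bounds $\zeta_n(x_1)$ from above. Helly's theorem and dominated convergence finish the proof. ∎

Let $u=-\eta_x-\eta^2$ and $\varphi=\exp\int_0^x\eta$. The substitution $\psi=\varphi y$ turns the Schrödinger equation into
$$(\varphi^2y_x)_x=\lambda\varphi^2y .$$
Both ends are limit point. Indeed, let $\Phi=\int_0^x\varphi^{-2}$. Then $\int_1^\infty\Phi_x\Phi^{-2}<\infty$, so $\int_1^\infty\varphi^2\Phi^2=\infty$ by the Cauchy–Schwarz inequality, and similarly at $-\infty$.

For $\lambda\notin(-\infty,\Lambda(u)]$ let $y_\pm$ be the solutions with $\varphi y_\pm\in L^2$ near $\pm\infty$. Put
$$k_\pm=\frac{y_{\pm,x}}{y_\pm},\qquad m_\pm=\eta+k_\pm,\qquad W=\frac{m_--m_+}2,\qquad M=\frac{m_-+m_+}2 .$$
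Unless $x$ is indicated, these functions are evaluated at $x=0$. The quantities $W(\lambda)$ and $M(\lambda)-M(\lambda')$ involve only $k_\pm$. They make sense for rough $u$ and do not depend on the choice of $\eta$.

We use the following standard facts of Weyl theory.

1. The functions $\mp k_\pm$ are Herglotz functions, and $W$ has no zeros off $(-\infty,\Lambda(u)]$.
2. If $\eta_n\to\eta$ in $L^2_{\rm loc}$ and $\Lambda(u_n)\le c$, then $k_\pm$ converge locally uniformly off $(-\infty,c]$. This follows from the nesting of the Weyl discs and the common spectral gap.
3. If $u$ and all its derivatives are bounded, then $M$ and $W/\sqrt\lambda-1$ have complete asymptotic expansions in $\lambda^{-1},\lambda^{-2},\dots$ in each sector $|\arg\lambda|\le\pi-\varepsilon$. The expansions are uniform on bounded sets of such potentials. The pair $m_\pm$ determines $u$ by the Borg–Marchenko theorem. See [24] and its references.

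**Lemma 2.** *For $|\lambda|\ge1$ and $|\arg\lambda|\le3\pi/4$,*
$$|k_\pm\pm\sqrt\lambda|\le C\min\Big(|\lambda|^{1/4},\ 1+\sup_{|x|\le1}|\eta|\Big),$$
*where $C$ depends only on a bound for $\|\eta\|_{L^2(-2,2)}$.*

*Proof.* We treat $k_+$. Put $\kappa=\sqrt\lambda$, fix $x_1\in[0,1]$, and consider
$$B(y,g)=\int_{x_1}^\infty\varphi^2(y_x\bar g_x+\lambda y\bar g),\qquad \|y\|_*^2=\int_{x_1}^\infty\varphi^2(|y_x|^2+|\lambda||y|^2).$$
In the given sector $|B(y,y)|\ge C^{-1}\|y\|_*^2$. By the Lax–Milgram lemma, $y=y_+$ has finite norm. Normalize it by $y(x_1)=1$ and take $g=(1-|\kappa|(x-x_1))_+$. Then
$$-\varphi(x_1)^2k_+(x_1)=B(y,y)=B(y,g),\qquad \|g\|_*^2\le C|\kappa| .$$
Hence $\|y\|_*^2\le C|\kappa|$ and $|k_+(x_1)|\le C|\kappa|$.

Now normalize $y(0)=1$. On $[0,1]$ we have $|y|^2\le1+2\int_0^1|yy_x|\le C$, and therefore $|y_x|\le C|\kappa|$. The equation $y_{2x}+2\eta y_x=\kappa^2y$ gives
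$$k_+(0)+\kappa=e^{-\kappa}(y_x+\kappa y)(1)+2\int_0^1\eta y_xe^{-\kappa x}dx .$$
Since $\operatorname{Re}\kappa\ge|\kappa|\cos(3\pi/8)$, both bounds follow. ∎

### 2.3. Reflectionless potentials

For $0<\kappa_1<\dots<\kappa_N$ and real $\theta_j$ put
$$\xi_j=\kappa_jx+\theta_j,\qquad \phi_j=e^{\xi_j}-(-1)^je^{-\xi_j},\qquad \Delta=\operatorname{Wr}(\phi_1,\dots,\phi_N).\tag{2.1}$$
The Wronskian $\Delta$ is a positive combination of the exponentials $e^{\pm\xi_1\pm\dots\pm\xi_N}$. Thus $\Delta>0$ and $|(\ln\Delta)_x|\le\sum\kappa_j$. The functions $c+2(\ln\Delta)_{2x}$ are the $N$-soliton potentials on the background $c$, with eigenvalues $c+\kappa_j^2$.

Let $\mathcal B(c,\ell)$ be the closure, under locally uniform convergence, of those with $c+\kappa_N^2\le\ell$. We quote three results.

**(R1)** [12, 14, 16] The set $\mathcal B(c,\ell)$ consists of the potentials with $\Lambda(u)\le\ell$ that satisfy $m_+(\lambda+i0)=\overline{m_-(\lambda+i0)}$ for almost every $\lambda<c$. In particular it increases when $c$ decreases or $\ell$ increases. Every periodic finite-gap potential $u$ lies in $\mathcal B(c,\Lambda(u))$ for some $c$.

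**(R2)** [12, 13], also stated in [15]. Put $R^2=\ell-c$. Each $u\in\mathcal B(c,\ell)$ satisfies $c\le u\le c+2R^2$. It extends holomorphically to $|\operatorname{Im}x|<1/R$, where
$$|u-c|\le2R^2(1-R|\operatorname{Im}x|)^{-2}.$$

**(R3)** [25] For each period, the finite-gap potentials are dense in $L^2$ over that period.

## 3. Variable-coefficient KdV equation with a Riccati spectral law

Consider (1.2), for the moment with no condition on $h_4$ or on the primitive $w$. The case $h_4=h_5=0$ is (1.1). We call a solution of
$$\lambda_t=f(\lambda,t):=8h_4\lambda^2+2h_3\lambda+h_5\tag{3.1}$$
a *characteristic*. Put
$$a=h_4x-h_1,\qquad A=a(4\lambda+2u)+2h_4w+h_3x-4h_2 .$$
Since
$$A_x=4h_4(\lambda+u)+2au_x+h_3,\qquad A_{3x}=8h_4u_{2x}+2au_{3x},$$
equation (1.2) can be written as
$$u_t=\mathcal F:=f+\tfrac12A_{3x}+2(u-\lambda)A_x+u_xA .$$
This is the compatibility condition, along a characteristic, of the Lax pair
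$$\psi_{2x}+u\psi=\lambda\psi,\qquad\psi_t=A\psi_x-\tfrac12A_x\psi .\tag{3.2}$$
Multiplying $\psi$ by a function of $t$ adds a term $\gamma(t)\psi$ to the second equation.

### 3.1. Bäcklund transformation and Lax pair

Write $(u,w)=(q_{2x},q_x)$ and $(\tilde u,\tilde w)=(\tilde q_{2x},\tilde q_x)$, and put $v=(\tilde q-q)/2$, $z=(\tilde q+q)/2$.

**Proposition 3.** *Let $\lambda(t)$ be a characteristic and $\gamma(t)$ be arbitrary. If*
$$\mathcal Y_{2x}=\lambda,\qquad \mathcal Y_t=a(\mathcal Y_{3x}+3\lambda\mathcal Y_x)+(h_3x-4h_2)\mathcal Y_x+2h_4(v_{2x}+z_xv_x)+\gamma,\tag{3.3}$$
*then $(u,w)$ and $(\tilde u,\tilde w)$ both solve (1.2). The substitution $v=\ln\psi$ turns (3.3) into (3.2), up to a factor depending on $t$.*

*Proof.* Put $\eta=v_x$ and $J=A\eta-\frac12A_x$. The first equation of (3.3) says that $u=\lambda-\eta_x-\eta^2$. Using it, we find
$$J=a(\eta_{2x}+6\lambda\eta-2\eta^3)+(h_3x-4h_2)\eta+2h_4[\eta_x+(w+\eta)\eta]-4h_4\lambda-\tfrac12h_3,\tag{3.4}$$
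$$(\partial_x+2\eta)(\eta_t-J_x)=\mathcal F-u_t.\tag{3.5}$$
We also have $\mathcal Y_{3x}=\eta_{2x}+3\lambda\eta-2\eta^3$ and $z_x=w+\eta$. So the second equation of (3.3) says that $v_t-J$ depends only on $t$. This proves the last assertion, and (3.5) shows that $(u,w)$ is a solution. Finally, (3.3) is invariant under $(v,\gamma)\mapsto(-v,-\gamma)$, which exchanges $q$ and $\tilde q$. ∎

With $\tilde q=2\ln F$ and $q=2\ln G$, the system (3.3) is the bilinear Bäcklund transformation
$$\begin{aligned}&(D_x^2-\lambda)F\cdot G=0,\\&\big[D_t-a(D_x^3+3\lambda D_x)-(h_3x-4h_2)D_x-\gamma\big]F\cdot G=2h_4\,\partial_x(D_xF\cdot G).\end{aligned}$$

### 3.2. Darboux covariance and soliton solutions

**Proposition 4.** *Let $\phi\neq0$ and $\psi$ solve (3.2) along characteristics $\lambda_1$ and $\lambda$, and put $\eta=\phi_x/\phi$. Then $\chi=\psi_x-\eta\psi$ solves (3.2) for $(\tilde u,\tilde w)=(u+2\eta_x,w+2\eta)$, up to a factor depending on $t$.*

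*Proof.* With $\zeta=\lambda-\lambda_1$ we have $\psi_x=\eta\psi+\chi$ and $\chi_x=\zeta\psi-\eta\chi$. These give the first equation of (3.2).

The new coefficient is $\tilde A=A+4(a\eta)_x$. Let $J$ and $\tilde J$ be (3.4) at $\lambda_1$, for $(\eta,w)$ and $(-\eta,\tilde w)$ respectively. Then $J+\tilde J=-8h_4\lambda_1-h_3$. Put
$$P=A\eta-\tfrac12A_x=J+\zeta(4a\eta-2h_4),\qquad \tilde P=-\tilde A\eta-\tfrac12\tilde A_x=\tilde J-\zeta(4a\eta+2h_4).$$
From $\psi_t=P\psi+A\chi$ and $\eta_t=J_x$ we obtain $\chi_t=\zeta\tilde A\psi-P\chi$. Hence
$$\chi_t-\tilde A\chi_x+\tfrac12\tilde A_x\chi=-(P+\tilde P)\chi=[4h_4(\lambda+\lambda_1)+h_3]\chi .\qquad∎$$

Let $c<\lambda_1<\dots<\lambda_N$ be characteristics and let $\beta(t)$ be arbitrary. The pair $(c,\ cx+\beta)$ solves (1.2). The functions $\phi_j$ of (2.1) solve its Lax pair, up to factors depending on $t$, provided that
$$\kappa_j=\sqrt{\lambda_j-c},\qquad \theta_{j,t}=\kappa_j\big[2h_4\beta-h_1(4\lambda_j+2c)-4h_2\big].\tag{3.6}$$
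Iterating Propositions 3 and 4 gives the $N$-soliton solutions
$$u=c+2(\ln\Delta)_{2x},\qquad w=cx+\beta+2(\ln\Delta)_x.\tag{3.7}$$

### 3.3. Infinite conservation laws

Let $\eta=\sum_{n\ge-1}I_n\lambda^{-n/2}$ be the formal solution of $\eta_x+\eta^2=\lambda-u$, so that
$$I_{-1}=1,\quad I_0=0,\quad I_1=-\tfrac12u,\quad 2I_{n+1}=-I_{n,x}-\sum_{k=1}^{n-1}I_kI_{n-k}\quad(n\ge1).$$
The operator $\partial_x+2\eta$ is injective on formal series. Thus (3.5) gives, for $n\ge1$,
$$I_{n,t}-\big(4aI_{n+2}+A|_{\lambda=0}\,I_n\big)_x=4(n+2)h_4I_{n+2}+nh_3I_n+\tfrac12(n-2)h_5I_{n-2}.$$
For $h_4=h_5=0$ the densities $e^{-n\int h_3}I_n$ are conserved. This recovers the conservation laws of (1.1), with local fluxes. For $h_4\neq0$ a source of higher order appears. The conservation laws then survive in the Weyl functions.

Call a solution *regular* on an open time interval if $u$ and $w$ are smooth and each $\partial_x^ku$ is bounded in $x$, locally uniformly in $t$.

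**Lemma 5.** *For a regular solution, $\Lambda(u(t))$ is a characteristic. For $\lambda\notin(-\infty,\Lambda(u(t))]$ and all $x$,*
$$(\partial_t+f\partial_\lambda)m_\pm=\big(Am_\pm-\tfrac12A_x\big)_x,\qquad(\partial_t+f\partial_\lambda)W=(AW)_x.\tag{3.8}$$

*Proof.* Fix a real characteristic. By compatibility, a solution of the first equation of (3.2) at one time extends to a solution of both equations. The second is a transport equation along $\dot x=-A$. This flow is complete, because $|A|\le C(1+|x|)$ locally uniformly in $t$. It therefore preserves the positivity of $\psi$.

Consequently $\Lambda(u(t))\le\lambda(t)$ holds at one time if and only if it holds at all times. As the characteristic was arbitrary, this proves the first assertion.

Let $\lambda(t)>\Lambda(u(t))$. Among positive solutions, the Weyl solution at $\pm\infty$ is characterized by the divergence of $\int\psi^{-2}dx$ at $\pm\infty$. This property is preserved, since $(\psi^{-2})_t=(A\psi^{-2})_x$. Thus (3.8) holds for real $\lambda$. After integration in $t$, it extends to complex $\lambda$ by analyticity. ∎

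Each characteristic above the spectrum therefore gives a conservation law $W_t=(AW)_x$. For KdV this density is the one used in [18].

## 4. The Cauchy problem

From now on assume that $h_4>0$, and fix the primitive by
$$w=\int_{x_0(t)}^xu,\qquad x_0=h_1/h_4 .$$
Since $h_2$ is arbitrary, this covers any smoothly prescribed value of $w$ at $x_0$. A *solution on $[0,T)$ with datum $u_0$* is a regular solution on $(0,T)$ such that $u(t)\to u_0$ in $H^{-1}_{\rm loc}$ as $t\to0$.

For a real characteristic $\ell$ put
$$s(t)=\exp\int_0^t(8h_4\ell+h_3),\qquad S(t)=\int_0^th_4s^2,\qquad R(t)^2=\frac{s(t)^2}{8S(t)} .$$

**Theorem 6.** *Let $u_0\in H^{-1}_{\rm loc}(\mathbb R)$ be real.*

*(a) Equation (1.2) has a solution with datum $u_0$ on some interval $[0,T)$ if and only if $\Lambda(u_0)<\infty$.*

*In that case let $\ell$ be the characteristic with $\ell(0)=\Lambda(u_0)$, and let $[0,T_*)$ be its maximal interval of existence.*

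*(b) There is a solution $u$ on $[0,T_*)$, and every solution with datum $u_0$ is a restriction of it. It satisfies $\Lambda(u(t))=\ell(t)$. If $T_*<\infty$, then $\sup_xu(x,t)\to\infty$ as $t\to T_*$.*

*(c) For $0<t<T_*$ we have $u(t)\in\mathcal B(\ell-R^2,\ell)$. In particular,*
$$|u(x,t)-\ell(t)|\le R(t)^2\qquad(x\in\mathbb R),$$
*and $u(\cdot,t)$ is holomorphic in $|\operatorname{Im}x|<1/R(t)$.*

*(d) Suppose that $u_0^n\to u_0$ in $H^{-1}_{\rm loc}$, that $\Lambda(u_0^n)\le\ell_0$, and that the characteristic starting at $\ell_0$ exists on $[0,T]$. Then the corresponding solutions converge to $u$ in $C([0,T];H^{-1}_{\rm loc})$ and in $C^\infty_{\rm loc}(\mathbb R\times(0,T])$. Every solution is such a limit of $N$-soliton solutions (3.7), for each $T<T_*$.*

The proof occupies Sections 4.1–4.5.

### 4.1. Canonical form

Let $\ell$ be any real characteristic defined at $t=0$. Introduce the variables $X=s(x-x_0)$ and $S=S(t)$, and put
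$$u=\ell+s^2U,\qquad \lambda=\ell+s^2\mu,\qquad w=\ell(x-x_0)+s\int_0^XU .$$
Then (3.1) becomes $\mu_S=8\mu^2$, and
$$sA-X_t=h_4s^2\Big[X(4\mu+2U)+2\int_0^XU+b\Big],\qquad b=\frac{x_{0,t}+h_3x_0-4h_2}{h_4s}.$$
Up to a factor depending on $t$, this carries (3.2) into a Lax pair of the same form. After renaming the variables, (1.2) becomes
$$u_t=x(u_{3x}+6uu_x)+4u_{2x}+8u^2+\Big(b(t)+2\int_0^xu\Big)u_x,\qquad\lambda_t=8\lambda^2,\tag{4.1}$$
with $b$ smooth on some interval $[0,S_*)$. The change of variables is valid as long as $\ell$ exists. It preserves our notions of solution and convergence, and it sends $\lambda=\ell$ to $\lambda=0$.

### 4.2. A local energy inequality

Let $u$ be a regular solution of (4.1) with $\Lambda(u(t))\le0$. Take a positive solution $\psi$ of (3.2) at $\lambda=0$ and put $\eta=\psi_x/\psi$. Then $u=-\eta_x-\eta^2$, and (3.4) gives
$$\eta_t=\big[x(\eta_{2x}-2\eta^3)+2\eta_x+V\eta\big]_x,\qquad V=b+2\eta(0,t)-2\int_0^x\eta^2.\tag{4.2}$$
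Let $\rho=\chi^8$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $x\chi_x\le0$. Put
$$Q(t)=\int\rho(\eta_x^2+\eta^4)\,dx .$$

**Lemma 7.** *We have*
$$\frac d{dt}\int\rho\eta^2+2Q\le C,\qquad \sup_{|x|\le1}|\eta|^3\le C(1+Q).\tag{4.3}$$
*For each test function $\zeta$ supported where $\rho=1$,*
$$\Big|\frac d{dt}\int\zeta\eta\Big|\le C(1+Q)^{3/4}.\tag{4.4}$$
*The constants depend only on $\rho$, $\zeta$ and a bound for $|b|$.*

*Proof.* Multiply (4.2) by $\rho\eta$ and integrate by parts. The four terms in the bracket contribute, in order,
$$\int\big(\tfrac32x\rho_x+\tfrac12\rho\big)\eta_x^2-\tfrac12\int(x\rho_x)_{2x}\eta^2,\qquad\int\big(\tfrac32x\rho_x-\tfrac12\rho\big)\eta^4,$$
$$-2\int\rho\eta_x^2+\int\rho_{2x}\eta^2,\qquad-\int\rho\eta^4-\tfrac12\int\rho_xV\eta^2 .$$
Adding them, we obtain
$$\frac d{dt}\int\rho\eta^2+3\int(\rho-x\rho_x)(\eta_x^2+\eta^4)=-\int x\rho_{3x}\eta^2-\int\rho_xV\eta^2 .$$
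The nonlocal part of $V$ has the favourable sign, because $\rho_x\int_0^x\eta^2\le0$. Also $|\rho_x|+|x\rho_{3x}|\le C\rho^{1/2}$. So the right side is at most $C(1+|\eta(0,t)|)Q^{1/2}$.

Next,
$$\sup_{|x|\le1}|\eta|^3\le\int_{-1}^1\big(|\eta|^3+3\eta^2|\eta_x|\big)\le C(1+Q).$$
The right side of the identity is therefore at most $C(1+Q)^{5/6}\le Q+C$. This proves (4.3).

For (4.4), test (4.2) against $\zeta$ and move the derivatives in the linear terms onto $\zeta$. What remains is bounded by $\int|\eta|$, $\int|\eta|^3$, $|\eta(0,t)|\int|\eta|$ and $\int\eta^2\int|\eta|$, taken over a fixed interval where $\rho=1$. Hölder's inequality bounds each by $C(1+Q)^{3/4}$. ∎

### 4.3. Existence

Write $\mathcal B_t=\mathcal B(-1/(8t),0)$.

**Lemma 8.** *Let $u^n$ be solutions of (4.1) on $[0,S_*)$ with $u^n(t)\in\mathcal B_t$ for $t>0$. Suppose that their data converge to $u_0$ in $H^{-1}_{\rm loc}$. Then a subsequence converges to a solution $u$ with datum $u_0$ and $u(t)\in\mathcal B_t$. The convergence holds in $C^\infty_{\rm loc}(\mathbb R\times(0,S_*))$ and in $C([0,T];H^{-1}_{\rm loc})$ for every $T<S_*$.*

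*Proof.* By (R2) and Cauchy's estimates, $|\partial_x^ku^n|\le C_kt^{-1-k/2}$. The equation then gives local bounds for all mixed derivatives. A subsequence therefore converges in $C^\infty_{\rm loc}$ to a regular solution with values in $\mathcal B_t$.

It remains to prove equicontinuity at $t=0$. Choose $t_n\downarrow0$ so that $u^n(t)\to u_0$ in $H^{-1}_{\rm loc}$ uniformly for $t\in[0,t_n]$. Let $\eta_n$ be associated with $u^n$ as in Section 4.2. By Lemma 1 we may assume that $\eta_n(t_n)\to\eta_0$ in $L^2_{\rm loc}$, where $u_0=-\eta_{0,x}-\eta_0^2$.

By (4.3), the functions $\eta_n(t)$ are bounded in $L^2_{\rm loc}$ for $t_n\le t\le T$, and the integrals $\int_{t_n}^TQ_n\,dt$ are bounded. By (4.4) and Hölder's inequality,
$$\Big|\int\zeta\,(\eta_n(t)-\eta_n(t_n))\Big|\le C_\zeta t^{1/4}.$$
For $t_n\le t\le\varepsilon$, inequality (4.3) also gives
$$\int\rho(\eta_n(t)-\eta_0)^2\le\int\rho\big(\eta_n(t_n)^2-\eta_0^2\big)+C\varepsilon-2\int\rho\eta_0(\eta_n(t)-\eta_0).$$
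Approximate $\rho\eta_0$ in $L^2$ by test functions. It follows that
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \sup_{t_n\le t\le\varepsilon}\int\rho(\eta_n(t)-\eta_0)^2=0 .$$
Since $\rho$ can equal $1$ on any given compact set, the lemma follows from the continuity of $\eta\mapsto-\eta_x-\eta^2$. ∎

**Proposition 9.** *If $\Lambda(u_0)\le0$, then (4.1) has a solution on $[0,S_*)$ with datum $u_0$ and $u(t)\in\mathcal B_t$. It is a limit of $N$-soliton solutions in the sense of Lemma 8.*

*Proof.* Write $u_0=-\eta_x-\eta^2$ and approximate $\eta$ in $L^2_{\rm loc}$ by smooth periodic functions $\eta_n$. The potentials $-\eta_{n,x}-\eta_n^2-1/n$ have $\Lambda<0$ and tend to $u_0$.

By (R3), each of them is a limit of finite-gap potentials. These eventually have $\Lambda<0$, since $\Lambda$ is continuous on $L^2$ over a period. By (R1), each finite-gap potential is in turn a limit of soliton potentials with $\Lambda<0$. A diagonal argument gives soliton data converging to $u_0$ in $H^{-1}_{\rm loc}$.

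Consider one such datum, with background $c_0<0$. Its eigenvalues move along characteristics, which exist for all $t\ge0$ and stay negative and distinct. The background satisfies
$$c(t)=\frac{c_0}{1-8tc_0}>-\frac1{8t},\tag{4.5}$$
however negative $c_0$ is.

To have $w(0,t)=0$ in (3.7), take $\beta=-2(\ln\Delta)_x(0,t)$. Then (3.6) becomes the closed system
$$\theta_{j,t}=\kappa_j\big[b-4(\ln\Delta)_x(0,t)\big].$$
Its right side is smooth, and bounded on compact time intervals. We thus obtain a solution of (4.1) on $[0,S_*)$. By (4.5) and (R1) it lies in $\mathcal B_t$. Lemma 8 completes the proof. ∎

### 4.4. Uniqueness

**Proposition 10.** *Two solutions $u,\tilde u$ of (1.2) with the same datum coincide on their common interval of existence.*

*Proof.* It suffices to prove this on a short initial interval, since the argument can be restarted at any later time.

By Lemma 5, $\Lambda(u(t))$ and $\Lambda(\tilde u(t))$ are characteristics. They stay bounded above as $t\downarrow0$, because $f>0$ for large $\lambda$. In Section 4.1 choose $\ell(0)$ to exceed both upper limits by at least $1$. We may then assume that $u$ and $\tilde u$ solve (4.1) on $[0,T]$, with $T\le1/16$, and that
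$$\Lambda(u(t)),\ \Lambda(\tilde u(t))\le c(t):=-\frac1{1+8t}\le-\frac23 .$$
We also use the characteristic $\nu(t)=1/(1-8t)\in[1,2]$. A subscript $1$ denotes evaluation at $\lambda=\nu(t)$. The symbol $\delta$ denotes the difference between the quantities for $u$ and for $\tilde u$. Constants below do not depend on $t\in(0,T]$.

*Step 1: equations at $x=0$.* Put $p=u(0,t)$ and $r=u_x(0,t)$, and let a dot denote $\partial_t+8\lambda^2\partial_\lambda$. At $x=0$ we have $A=b$, $A_x=4(\lambda+p)$ and $A_{2x}=6r$. Hence (3.8) gives
$$\dot W=(4\lambda+4p-2bM)W,\qquad \dot M=4(\lambda+p)M-3r+b(\lambda-p-M^2-W^2).\tag{4.6}$$
We remove the uncontrolled quantities $p$ and $r$ by setting
$$N=\ln\frac W{\sqrt{\lambda-c}},\qquad \hat M=\frac{M-M_1}{W_1},\qquad Y=\frac{\hat M}{\lambda-\nu}.$$
Subtracting (4.6) at $\lambda$ and at $\nu$ gives
$$W_1\dot{\hat M}=4(\lambda-\nu)M+b\big[\lambda-\nu-(M-M_1)^2-(W^2-W_1^2)\big].$$
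Therefore
$$\dot N=4(p-c)-2bM,\qquad \dot Y+(4\lambda+12\nu)Y=4M_1/W_1-b\,\mathcal G,\tag{4.7}$$
where
$$\mathcal G=W_1\hat MY+\frac{H-H_1}{W_1(\lambda-\nu)},\qquad H=(\lambda-c)(e^{2N}-1).$$
In (4.7), $p$ survives only in a term independent of $\lambda$.

*Step 2: uniform bounds.* Let $\eta$ be as in Section 4.2. By Lemma 1, the set $\{\eta(t):0<t\le T\}$ is relatively compact in $L^2_{\rm loc}$. Integrating (4.3) gives $\int_0^TQ\,dt<\infty$.

Lemma 2 and facts 1 and 2 of Section 2.2 give the following bounds in the sector $\Sigma=\{|\arg(\lambda+\frac12)|\le2\pi/3\}$:
$$|N|\le C(1+|\lambda|)^{-1/4},\qquad|\hat M|\le C(1+|\lambda|)^{1/4},\qquad C^{-1}\le W_1\le C,\tag{4.8}$$
$$|\hat M|\le C\Big(1+\sup_{|x|\le1}|\eta|\Big).$$
The same bounds hold for $\tilde u$. Let $K(t)$ be the sum of the suprema of $|\hat M|$ over $\Sigma$ for the two solutions. By (4.3), $K\in L^3(0,T)$.

As $t\to0$, the functions $W$ and $M-M_1$ converge to limits that depend only on the datum. Hence $\delta N\to0$ and $\delta Y\to0$ locally uniformly in $\Sigma$.

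*Step 3: a parabolic system.* For $t>0$, the functions $N$, $Y$ and $\mathcal G$ are holomorphic in $\Sigma$. By fact 3 they have complete expansions in $\lambda^{-1},\lambda^{-2},\dots$, locally uniformly in $t$. They are therefore Laplace transforms of real functions $n$, $y$ and $g$ of $\tau\ge0$. These are smooth up to $\tau=0$ and decay exponentially with all their derivatives.

Modulo constants, multiplication by $\lambda$ corresponds to $\partial_\tau$, and $\lambda^2\partial_\lambda$ corresponds to $-\partial_\tau^2\tau$. Since $M=M_1+W_1(\lambda-\nu)Y$, the system (4.7) becomes
$$n_t=8(\tau n)_{\tau\tau}-2b(z_\tau-\nu z),\qquad z:=W_1y,\tag{4.9}$$
$$y_t=8(\tau y)_{\tau\tau}-4y_\tau-12\nu y-bg.\tag{4.10}$$
Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. By Plancherel's theorem it is, up to a constant factor, the $L^2$ norm of the transform on the imaginary axis. Put
$$\omega=\frac{\tau}{1+\tau},\qquad E(n)=\int_0^\infty\omega n^2d\tau .$$
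Then
$$E(n)\le\int_0^\infty\tau n^2d\tau=\frac1\pi\iint_{\operatorname{Re}\lambda>0}|N_\lambda|^2 .$$
By (4.8) and Cauchy's estimate, $|N_\lambda|\le C(1+|\lambda|)^{-5/4}$ in the right half-plane. On the imaginary axis, $|Y|\le C(1+|\lambda|)^{-3/4}$. Thus $E(n)$ and $\|y\|$ are bounded on $(0,T]$, and dominated convergence gives
$$E(\delta n)+\|\delta y\|^2\to0\qquad(t\to0).\tag{4.11}$$

*Step 4: the estimate for $n$.* Multiply (4.9) by $\omega n$ and integrate. Since $\omega(0)=0$, there are no boundary terms, and
$$\tfrac12\frac d{dt}E(n)=-8\int\tau\omega n_\tau^2+4\int\tau\omega_{\tau\tau}n^2+2b\int\big[(\omega n)_\tau+\nu\omega n\big]z .$$
Using $\omega\le\tau$ and $\omega_{\tau\tau}\le0$, we obtain
$$\tfrac12\frac d{dt}E(n)\le-8\|\omega n_\tau\|^2+C(\|n\|+\|\omega n_\tau\|)\|z\| .$$
Moreover $1\le\omega_\tau+2\omega$ and $\int\omega_\tau n^2=-2\int\omega nn_\tau$. These imply
$$\|n\|^2\le4\|\omega n_\tau\|^2+4E(n).$$
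Together with Young's inequality, this yields
$$\frac d{dt}E(n)+\|n\|^2\le C\big(E(n)+\|z\|^2\big).\tag{4.12}$$
In particular $\int_0^T\|n\|^2dt<\infty$, and likewise for $\tilde n$.

Equation (4.9) is linear in $(n,z)$, so (4.12) also holds for $(\delta n,\delta z)$. We have $\|\delta z\|\le C(|\delta W_1|+\|\delta y\|)$. Splitting the integral below at a small value of $\tau$ gives, for any $\varepsilon>0$,
$$|\delta W_1|\le C|\delta N_1|\le C\int_0^\infty e^{-\tau}|\delta n|\,d\tau\le\varepsilon\|\delta n\|+C_\varepsilon E(\delta n)^{1/2}.$$
Consequently
$$\frac d{dt}E(\delta n)+\tfrac12\|\delta n\|^2\le C\big(E(\delta n)+\|\delta y\|^2\big).\tag{4.13}$$

*Step 5: the estimate for $y$.* Integration by parts gives
$$\int_0^\infty y\,[8(\tau y)_{\tau\tau}-4y_\tau]\,d\tau=-8\int_0^\infty\tau y_\tau^2d\tau-2y(0)^2\le0 .$$
Applying this to $\delta y$ in (4.10), we get $\frac d{dt}\|\delta y\|^2\le C\|\delta y\|\|\delta g\|$.

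We estimate $\delta\mathcal G$ on the imaginary axis. There $|\lambda-c|\le C|\lambda-\nu|$ and $|\delta(\hat MY)|\le K|\delta Y|$. Since $N$ is bounded, the quotient $(H-H_1)/(\lambda-\nu)$ has norm at most $C\|n\|$, and its difference has norm at most $C\|\delta n\|$. Finally, $|\delta W_1|\le C\|\delta n\|$. Put $L=1+K+\|n\|+\|\tilde n\|$, which belongs to $L^2(0,T)$. Then
$$\|\delta g\|\le CL\,(\|\delta y\|+\|\delta n\|),$$
and therefore
$$\frac d{dt}\|\delta y\|^2\le\tfrac12\|\delta n\|^2+CL^2\|\delta y\|^2.\tag{4.14}$$

Add (4.13) and (4.14). Gronwall's inequality and (4.11) give $\delta n=\delta y=0$. Hence $\delta W=0$ and $\delta M$ is independent of $\lambda$. Since $M\to0$ as $\lambda\to+\infty$, also $\delta M=0$. The two solutions thus have the same Weyl functions, and $u=\tilde u$ by the Borg–Marchenko theorem. ∎

### 4.5. Proof of Theorem 6

If a solution exists, then $\Lambda(u(t))$ stays bounded above as $t\downarrow0$, as noted in the last proof. Lower semicontinuity gives $\Lambda(u_0)<\infty$.

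Conversely, suppose that $\Lambda(u_0)<\infty$, and use Section 4.1 with $\ell(0)=\Lambda(u_0)$. Proposition 9 gives a solution on all of $[0,T_*)$. This proves (a). Undoing the change of variables in $u(t)\in\mathcal B_t$ and using (R2) proves (c).

In canonical variables, $\Lambda(u(t))$ is a nonpositive characteristic. If it were negative at some time $t_1$, it would be at most $\Lambda(u(t_1))<0$ on $(0,t_1]$. This contradicts lower semicontinuity at $t=0$. Hence $\Lambda(u(t))=\ell(t)$ in the original variables.

If $T_*<\infty$, then $\ell(t)\to+\infty$ as $t\to T_*$, because $f>0$ for large $|\lambda|$. Since $\sup_xu\ge\Lambda(u)$, the solution blows up. With Proposition 10, this proves (b).

For (d), use Section 4.1 with $\ell(0)=\ell_0$. By Propositions 9 and 10, the solutions with data $u_0^n$ lie in $\mathcal B_t$. By Lemma 8 and Proposition 10, every subsequence has a further subsequence converging to $u$. The last assertion of (d) is contained in Proposition 9. ∎

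### 4.6. An explicit formula and sharpness

Consider (4.1) with $b=0$ and any datum with $\Lambda(u_0)<\infty$. Theorem 6 gives
$$T_*=\frac1{8\Lambda(u_0)}\quad\text{if }\Lambda(u_0)>0,\qquad T_*=\infty\quad\text{otherwise}.$$
For $\Lambda(u_0)\le0$, Proposition 9 gives the universal bound $|u(x,t)|\le1/(8t)$.

Let $W_0$ be the function $W$ of the datum. Along $\lambda=\mu/(1-8t\mu)$, equation (4.6) shows that
$$\alpha(t)=\sqrt{1-8t\mu}\;W(\lambda,t)/W_0(\mu)$$
is independent of $\mu$, and that $\alpha_t=4u(0,t)\alpha$. Let $\mu\uparrow1/(8t)$ and use $W\sim\sqrt\lambda$. We obtain
$$W(\lambda,t)=\frac{\sqrt{1+8t\lambda}\;W_0\big(\lambda/(1+8t\lambda)\big)}{\sqrt{8t}\;W_0\big(1/(8t)\big)},\qquad u(0,t)=-\frac14\frac d{dt}\ln\Big[\sqrt t\,W_0\Big(\frac1{8t}\Big)\Big].$$

For a Dirac mass of strength $\gamma$ at the origin, $W_0=\sqrt\lambda-\gamma/2$. Hence
$$u(0,t)=\frac{\gamma}{4\sqrt{2t}\,(1-\gamma\sqrt{2t})}.$$
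For $\gamma>0$ this blows up at $t=1/(2\gamma^2)=1/(8\Lambda(u_0))$, as Theorem 6 predicts. For $\gamma<0$ we have $\Lambda(u_0)=0$, and $u(0,t)\to-1/(8t)$ as $\gamma\to-\infty$. The constant in the bound of Theorem 6(c) therefore cannot be improved.

In summary, (1.2) has a bilinear Bäcklund transformation, a Darboux covariant Lax pair and infinitely many conservation laws for arbitrary coefficients. When $h_4>0$, the soliton solutions produced by this transformation are dense among all solutions of its Cauchy problem.

## References

1. E. Fan, Binary Bell polynomials approach to the integrability of nonisospectral and variable-coefficient nonlinear equations, arXiv:1008.4194.
2. C. Gilson, F. Lambert, J. Nimmo and R. Willox, On the combinatorics of the Hirota D-operators, Proc. R. Soc. Lond. A 452 (1996), 223–234.
3. F. Lambert and J. Springael, Soliton equations and simple combinatorics, Acta Appl. Math. 102 (2008), 147–178.
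4. W. L. Chan and K.-S. Li, Nonpropagating solitons of the variable coefficient and nonisospectral Korteweg–de Vries equation, J. Math. Phys. 30 (1989), 2521–2526.
5. S.-F. Tian and H.-Q. Zhang, On the integrability of a generalized variable-coefficient Kadomtsev–Petviashvili equation, arXiv:1112.1499.
6. R. O. Popovych and O. O. Vaneeva, More common errors in finding exact solutions of nonlinear differential equations: Part I, Commun. Nonlinear Sci. Numer. Simul. 15 (2010), 3887–3899.
7. F. Calogero and A. Degasperis, Extension of the spectral transform method for solving nonlinear evolution equations, Lett. Nuovo Cimento 22 (1978), 131–137.
8. F. Calogero and A. Degasperis, Conservation laws for classes of nonlinear evolution equations solvable by the spectral transform, Comm. Math. Phys. 63 (1978), 155–176.
9. B. Fuchssteiner, Mastersymmetries, higher order time-dependent symmetries and conserved densities of nonlinear evolution equations, Prog. Theor. Phys. 70 (1983), 1508–1522.
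10. P. G. Grinevich, Nonisospectral symmetries of the KdV equation and the corresponding symmetries of the Whitham equations, arXiv:solv-int/9509004.
11. T.-K. Ning, D.-Y. Chen and D.-J. Zhang, Soliton-like solutions for a nonisospectral KdV hierarchy, Chaos Solitons Fractals 21 (2004), 395–401.
12. V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What Is Integrability?*, Springer, 1991, 273–318.
13. D. S. Lundina, Compactness of the set of reflectionless potentials, Teor. Funktsii Funktsional. Anal. i Prilozhen. 44 (1985), 57–66.
14. I. Hur, M. McBride and C. Remling, The Marchenko representation of reflectionless Jacobi and Schrödinger operators, arXiv:1401.7704.
15. R. Hryniv, B. Melnyk and Ya. Mykytyuk, Inverse scattering for reflectionless Schrödinger operators with integrable potentials and generalized soliton solutions for the KdV equation, arXiv:2006.12782.
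16. S. Kotani, Construction of KdV flow I. Tau function via Weyl function, arXiv:1803.03056.
17. X. Kong, S. Kotani and S. Zhang, Global flows for the KdV hierarchy with initial conditions having no restriction on Schrödinger spectra, arXiv:2611.29422.
18. R. Killip and M. Vişan, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019), 249–305.
19. R. Killip, J. Murphy and M. Vişan, Invariance of white noise for KdV on the line, Invent. Math. 222 (2020), 203–282.
20. M. Lukić and G. Young, Uniqueness of solutions of the KdV-hierarchy via Dubrovin-type flows, arXiv:1910.10237.
21. T. Kato, On the Cauchy problem for the (generalized) Korteweg–de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93–128.
22. T. Buckmaster and H. Koch, The Korteweg–de Vries equation at $H^{-1}$ regularity, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 1071–1098.
23. T. Kappeler, P. Perry, M. Shubin and P. Topalov, The Miura map on the line, Int. Math. Res. Not. 2005, no. 50, 3091–3133.
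24. F. Gesztesy and B. Simon, A new approach to inverse spectral theory, II, Ann. of Math. 152 (2000), 593–643.
25. V. A. Marchenko and I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. 26 (1975), 493–554; Approximation of periodic by finite-zone potentials, Selecta Math. Soviet. 6 (1987), 101–136.
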